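\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cay}{\mathrm{Cay}}

\title[A short proof of the Mimura--Sako theorem]
{Cayley limits of amenable groups and coarse geometry: \\ A short proof of the Mimura--Sako theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimura and Sako showed that a disjoint union of Cayley graphs of amenable $k$-marked groups has property A exactly when all limit groups of the sequence are amenable, and that these limit groups are a-T-menable whenever the union embeds coarsely into a Hilbert space. We give a short proof of both statements. The first is read off from one number, the top eigenvalue of the simple random walk on a ball. For the second, a limit group acts directly on the maps at bounded distance from the embedding. No positive definite functions are used, and Kesten's criterion is the only result on amenability that we quote.
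\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two basic notions of large scale geometry are M.~Gromov's \textit{coarse embeddability} into a Hilbert space \cite{Gromov} and G.~Yu's \textit{property A} \cite{Yu}, which implies it. Consider a \textit{box space} of a finitely generated group $G$, that is, a coarse disjoint union of Cayley graphs of finite quotients of $G$, taken along a chain of normal subgroups with trivial intersection. By work of E.~Guentner and J.~Roe \cite[Chapter~11]{Roe},
\begin{itemize}
\item property A of the box space is equivalent to amenability of $G$;
\item coarse embeddability of the box space into a Hilbert space forces $G$ to be a-T-menable.
\end{itemize}
M.~Mimura and H.~Sako \cite{MS1} extended these facts to arbitrary sequences of amenable groups with $k$ generators. In their theorem the role of $G$ is played by a subset of the compact space $\mathcal{G}(k)$ of $k$-marked groups \cite{Grigorchuk}.

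\begin{definition}
The \textit{Cayley boundary} $\partial_{\Cay}(\G_m)_m$ of a sequence $(\G_m)_{m\in\N}$ in $\mathcal{G}(k)$ is the set of limits of its convergent subsequences.
\end{definition}

\begin{mthm}[{\cite[Theorem~A]{MS1}}]\label{thm:A}
Let $(\G_m)_{m\in\N}$ be amenable $k$-marked groups, $k\geq 1$. Let $X$ be the disjoint union $\bigsqcup_m\Cay(\G_m)$ or, in case all the groups are finite, either this or a coarse disjoint union $\coprod_m\Cay(\G_m)$.
\begin{enumerate}[$(i)$]
\item $X$ has property A if and only if all groups in $\partial_{\Cay}(\G_m)_m$ are amenable.
\item If $X$ embeds coarsely into a Hilbert space, then all groups in $\partial_{\Cay}(\G_m)_m$ are a-T-menable.
\end{enumerate}
\end{mthm}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:A}. The idea for $(i)$ is to look at the largest eigenvalue $r_R(\G)$ of the simple random walk operator restricted to a ball of radius $R$. Property A says that $r_R(\G_m)\to 1$ \textit{uniformly} in $m$ as $R\to\infty$. Amenability of the boundary says that $r_R\to 1$ \textit{pointwise} on the closure of the sequence. Since $r_R$ is continuous on $\mathcal{G}(k)$ and monotone in $R$, these are the same condition.

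In \cite{MS1}, each of the two necessity statements is proved by averaging positive definite kernels over every $G_m$, lifting the results to the free group, extracting a limit, and descending by the GNS construction. One then invokes a characterization of amenability, or of a-T-menability, by positive definite functions. Sufficiency is a separate argument with F{\o}lner sets. The present proof saves work at the following points.
\begin{enumerate}[$(a)$]
\item In $(i)$, no kernel is made invariant and no function is transported to a limit group. Necessity comes down to one line, \eqref{eq:key}, and both directions use the same number $r_R$.
\item In $(ii)$, the action of the limit group is written down directly: it is precomposition on the maps at bounded distance from the given embedding. Neither Schoenberg's theorem nor the Haagerup property is needed.
\item Finite and infinite groups are treated together. So are the two kinds of union, apart from a change on a finite set in the sufficiency part.
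\end{enumerate}

What we contribute is this route; the individual devices have precedents. The use of Dini's theorem on $\mathcal{G}(k)$ is taken from \cite{MS1}, where it is applied to F{\o}lner ratios. Inequality \eqref{eq:key} is an instance of operator norm localization \cite{CTWY}. It is the computation in the first half of Sako's proof of \cite[Theorem~4.1]{Sako}, which becomes elementary for a matrix with non-negative entries. The closest argument for box spaces is that of Brodzki, Niblo, \v{S}pakula, Willett and Wright \cite[Proposition~3.2 and Theorem~4.5]{BNSWW}, who select one slice of an $\ell_1$-witness of property A and then a level set of that slice. Summing over all slices in $\ell_2$ avoids both selections. That property A and amenability agree quantitatively on an amenable group is due to P.~Nowak \cite{Nowak}.

The proof of $(ii)$ is a version of Gromov's averaging trick \cite[Proposition~4.4]{CTV}, performed once on the whole union. Mimura and Sako \cite{MS2} already combined that trick with ultraproducts to obtain a more general result, on fibred coarse embeddings. Other approaches to parts of Theorem~\ref{thm:A} use diagonal products, for convergent sequences \cite[Proposition~5.2]{MOSS}, and groupoids \cite{AFS} or hyperfiniteness \cite{Kaiser}, for finite graphs.

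\medskip

\paragraph{\bf Notation and Conventions:} As in \cite{MS1}, a bold letter $\G$ is a marked group with underlying group $G$. The free group on $a_1,\ldots,a_k$ is $F$, its word length is $|\cdot|$, and $S=\{a_1^{\pm1},\ldots,a_k^{\pm1}\}\subseteq F$. Closed balls are written $B(x,R)$. A group $G$ is \textit{amenable} if $\ell_\infty(G)$ carries a left invariant mean.

\medskip

\paragraph{\bf Organization of the paper:} Section~\ref{sec:prelim} collects the definitions. Parts $(i)$ and $(ii)$ of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:A} and \ref{sec:H}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Marked groups and the Cayley topology}\label{subsec:marked}

A \textit{$k$-marked group} $\G$ is a group $G$ together with a surjection $F\to G$, up to isomorphism. The elements of the kernel are the \textit{relations} of $\G$. The group $F$ acts on $G$ by left multiplication through this surjection, and we write the action as $wx$. The graph $\Cay(\G)$ joins $x\in G$ to $sx$ for each $s\in S$. Its path metric $d$ is right invariant, so $d(wx,w'x)$ does not depend on $x$.

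Identifying a marked group with its set of relations makes $\mathcal{G}(k)$ a closed subset of $\{0,1\}^F$. The resulting \textit{Cayley topology} is compact and metrizable. By its definition, a function on $\mathcal{G}(k)$ that depends only on finitely many words being relations or not is locally constant. For fixed $w,w'\in F$, an example is
\begin{equation}\label{eq:dist}
d(wx,w'x)=\min\{|z| : |z|\leq |w'w^{-1}|,\ \text{$w'^{-1}zw$ is a relation of $\G$}\}.
\end{equation}

\subsection{Large scale geometry: Unions, property A and coarse embeddings}

Let $X$ be the set $\bigsqcup_m G_m$, with the path metric on each \textit{component} $G_m$. In the \textit{disjoint union}, distinct components are at distance $+\infty$. If all $G_m$ are finite, a \textit{coarse disjoint union} is $X$ with any finite-valued metric that extends the path metrics and satisfies $\mathrm{dist}(G_m,X\setminus G_m)\to\infty$. In both cases $F$ acts on $X$ and preserves the components. We use the same definitions of the coarse properties as \cite{MS1}.

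\begin{definition}\label{def:A}
$X$ has \textit{property A} if for all $C,\epsilon>0$ there are $R\in\N$ and unit vectors $\eta_x\in\ell_2(X)$, $x\in X$, such that $\eta_x$ is supported in $B(x,R)$ and $\|\eta_x-\eta_{x'}\|<\epsilon$ whenever $d(x,x')<C$.
\end{definition}

\begin{definition}
A map $f$ into a Hilbert space is a \textit{coarse embedding}, with \textit{control pair} $(\rho,\omega)$, if $\rho,\omega\colon[0,\infty)\to[0,\infty)$ are non-decreasing and unbounded, and
\[
\rho(d(x,x'))\leq\|f(x)-f(x')\|\leq\omega(d(x,x'))\quad\text{whenever } d(x,x')<\infty .
\]
\end{definition}

\section{Property A and amenability}\label{sec:A}

Part $(i)$ of Theorem~\ref{thm:A} is contained in the next statement. The numbers $r_R$ are those of Definition~\ref{def:r} below.

\begin{theorem}\label{thm:i}
For $(\G_m)_m$ and $X$ as in Theorem~$\ref{thm:A}$, the following are equivalent.
\begin{enumerate}[$(1)$]
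\item $X$ has property A.
\item $\inf_m r_R(\G_m)\to1$ as $R\to\infty$.
\item All groups in $\partial_{\Cay}(\G_m)_m$ are amenable.
\end{enumerate}
\end{theorem}

\subsection{The top eigenvalue of a ball}

For a marked group $\G$ and a finitely supported $u\colon G\to\mathbb{R}$, put
\begin{equation}\label{eq:Q}
Q(u)=\frac1{2k}\sum_{s\in S}\sum_{x\in G}u(sx)u(x)=\|u\|^2-\frac1{4k}\sum_{s\in S}\|u(s\,\cdot)-u\|^2,
\end{equation}
where the norms are $\ell_2$-norms. Note that $Q(u)\leq Q(|u|)$.

\begin{definition}\label{def:r}
For $R\in\N$, let $r_R(\G)$ be the maximum of $Q(u)$ over the unit vectors $u$ supported in $B(e_G,R)$. These numbers lie in $[0,1]$ and are non-decreasing in $R$. Their limit $r(\G)$ is the \textit{spectral radius} of the simple random walk on $\G$.
\end{definition}

Right translations preserve $Q$. Hence $Q(u)\leq r_R(\G)\|u\|^2$ for $u$ supported in \textit{any} ball of radius $R$. We use the following classical criterion.

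\begin{theorem}[Kesten \cite{Kesten}]
A marked group $\G$ is amenable if and only if $r(\G)=1$.
\end{theorem}

\begin{lemma}\label{lem:cont}
Each $r_R$ is locally constant on $\mathcal{G}(k)$.
\end{lemma}

\begin{proof}
The ball $B(e_G,R)$ is the image of the words of length at most $R$. For such words $w,w'$ and for $s\in S$, the relations of length at most $2R+1$ decide whether $w=w'$ in $G$ and whether $sw=w'$ in $G$. So they determine the matrix of $Q$ on this ball.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:i}}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $0<\epsilon<1$, and take $R$ and $(\eta_x)_x$ from Definition~\ref{def:A} with $C=2$. Passing to absolute values, we may assume that $\eta_x\geq0$. Then
\[
\langle\eta_{sx},\eta_x\rangle=1-\tfrac12\|\eta_{sx}-\eta_x\|^2\geq1-\epsilon\qquad(s\in S,\ x\in X).
\]
Fix $m$ and a finitely supported unit vector $v\geq0$ on $G_m$. Cut $v$ into the slices
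\[
u_y(x)=v(x)\eta_x(y)\qquad(x\in G_m,\ y\in X).
\]
We have $\sum_y\|u_y\|^2=\|v\|^2=1$. The support of $u_y$ lies in $G_m\cap B(y,R)$, and hence in a ball of radius $2R$ of $G_m$. Therefore
\begin{equation}\label{eq:key}
(1-\epsilon)\,Q(v)\leq\frac1{2k}\sum_{s\in S}\sum_{x\in G_m}v(sx)v(x)\langle\eta_{sx},\eta_x\rangle=\sum_{y\in X}Q(u_y)\leq r_{2R}(\G_m).
\end{equation}
The supremum of $Q(v)$ over all such $v$ is $r(\G_m)=1$. Thus $r_{2R}(\G_m)\geq1-\epsilon$ for every $m$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Given $C,\epsilon>0$, use $(2)$ to choose $R$ and unit vectors $u_m$ supported in $B(e_{G_m},R)\subseteq G_m$ with $1-Q(u_m)<\epsilon^2/(4kC^2)$. For $x\in G_m$, put $\eta_x(y)=u_m(xy^{-1})$ if $y\in G_m$, and $\eta_x(y)=0$ otherwise. This is a unit vector supported in $B(x,R)$, and \eqref{eq:Q} gives
\[
\|\eta_{sx}-\eta_x\|=\|u_m(s\,\cdot)-u_m\|<\epsilon/C\qquad(s\in S).
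\]
Summing along a path, we get $\|\eta_x-\eta_{x'}\|<\epsilon$ for $x,x'$ in one component with $d(x,x')<C$. This settles the disjoint union.

In a coarse disjoint union, the components at distance less than $C$ from another component make up a finite set $Z$. Replace all $\eta_x$ with $x\in Z$ by a single unit vector supported in $Z$, and increase $R$ to at least $\mathrm{diam}(Z)$.
\end{proof}

\begin{proof}[Proof of $(2)\Leftrightarrow(3)$]
The closure of the sequence is the compact set
\[
K=\{\G_m:m\in\N\}\cup\partial_{\Cay}(\G_m)_m .
\]
By Lemma~\ref{lem:cont}, $(2)$ says that $r_R\to1$ uniformly on $K$. The functions $r_R$ are continuous and non-decreasing in $R$, so by Dini's theorem this holds if and only if $r_R\to1$ pointwise on $K$. By Kesten's criterion, that means that all groups in $K$ are amenable. As the $\G_m$ are amenable, this is $(3)$.
\end{proof}

The proof of Theorem~\ref{thm:i}, and with it that of Theorem~\ref{thm:A}$(i)$, is complete.

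\begin{remark}
Inequality \eqref{eq:key} does not use amenability. For any marked groups whose disjoint union has property A, it shows that $r_R\to r$ uniformly along the sequence. By Lemma~\ref{lem:cont}, it follows that $r(\G_m)\to r(\G)$ whenever $\G_m\to\G$. The necessity in $(i)$ is the case $r(\G_m)\equiv1$. For stronger results on spectral convergence, see Elek--Tim\'ar \cite{ET} and Ozawa \cite{Ozawa}.
\end{remark}

\section{A-T-menability and coarse embeddings into a Hilbert space}\label{sec:H}

A marked group $\G$ is \textit{a-T-menable} if $G$ has a right action by affine isometries on a Hilbert space for which some orbit map $g\mapsto\xi\cdot g$ is a coarse embedding. We produce such an action without changing the control pair.

\begin{theorem}\label{thm:ii}
Suppose that amenable marked groups $\G_m$ converge to $\G$. Let $f$ be a coarse embedding of $X=\bigsqcup_m\Cay(\G_m)$ into a Hilbert space $\mathcal{H}$, with control pair $(\rho,\omega)$. Then $\G$ is a-T-menable, and the orbit map may be chosen with control pair $(\rho,\omega)$.
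\end{theorem}

\begin{proof}
Choose left invariant means $\mu_m$ on the groups $G_m$ and a non-principal ultrafilter $\mathcal{U}$ on $\N$. Then $\mu(\phi)=\lim_{\mathcal{U}}\mu_m(\phi|_{G_m})$ is an $F$-invariant mean on $\ell_\infty(X)$, and $\mu(\phi)$ is unchanged when $\phi$ is altered on finitely many components. Give the space $V$ of bounded maps $X\to\mathcal{H}$ the semi-inner product
\[
\langle\zeta,\zeta'\rangle_\mu=\mu\bigl(x\mapsto\langle\zeta(x),\zeta'(x)\rangle\bigr),
\]
and give the affine space $f+V$ the pseudometric $\|h-h'\|_\mu$.

Let $F$ act from the right on maps $h\colon X\to\mathcal{H}$ by $(h\cdot w)(x)=h(wx)$. Since $\|f(wx)-f(x)\|\leq\omega(|w|)$, this action preserves $f+V$. It is affine, and it is isometric because $\mu$ is invariant. A relation $w$ of $\G$ is a relation of $\G_m$ for all large $m$. So $h\cdot w=h$ outside finitely many components, and $\|h\cdot w-h\|_\mu=0$. Identify points of $f+V$ at distance zero and complete. We obtain a Hilbert space, with origin the class $\xi$ of $f$, on which $G$ acts by affine isometries.

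Let $w,w'\in F$ represent $g,g'\in G$. The quantity \eqref{eq:dist} is locally constant on $\mathcal{G}(k)$, so $d(wx,w'x)=d(g,g')$ for all $x$ outside finitely many components. For these $x$,
\[
\rho(d(g,g'))^2\leq\|f(wx)-f(w'x)\|^2\leq\omega(d(g,g'))^2 .
\]
Applying $\mu$ gives $\rho(d(g,g'))\leq\|\xi\cdot g-\xi\cdot g'\|_\mu\leq\omega(d(g,g'))$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:A}(ii)$]
Let $\G\in\partial_{\Cay}(\G_m)_m$, and choose a subsequence converging to $\G$. For either kind of union, a coarse embedding of $X$ restricts to a coarse embedding of the disjoint union of this subsequence. Now apply Theorem~\ref{thm:ii}.
\end{proof}

\begin{thebibliography}{BN\v{S}WW13}

\bibitem[AF16]{AFS}
V.~Alekseev and M.~Finn-Sell, \emph{Sofic boundaries of groups and coarse geometry of sofic approximations}, arXiv:1608.02242.

\bibitem[BN\v{S}WW13]{BNSWW}
J.~Brodzki, G.~A. Niblo, J.~\v{S}pakula, R.~Willett, and N.~Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. \textbf{7} (2013), 583--603; arXiv:1203.6169.

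\bibitem[CTV07]{CTV}
Y.~de~Cornulier, R.~Tessera, and A.~Valette, \emph{Isometric group actions on Hilbert spaces: growth of cocycles}, Geom. Funct. Anal. \textbf{17} (2007), 770--792.

\bibitem[CTWY08]{CTWY}
X.~Chen, R.~Tessera, X.~Wang, and G.~Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.

\bibitem[ET23]{ET}
G.~Elek and \'A.~Tim\'ar, \emph{Strong almost finiteness}, arXiv:2308.14554.

\bibitem[Gri84]{Grigorchuk}
R.~I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem[Gro93]{Gromov}
M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem[Kai17]{Kaiser}
T.~Kaiser, \emph{Combinatorial cost: a coarse setting}, arXiv:1711.00413.

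\bibitem[Kes59]{Kesten}
H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem[MOSS14]{MOSS}
M.~Mimura, N.~Ozawa, H.~Sako, and Y.~Suzuki, \emph{Group approximation in Cayley topology and coarse geometry, Part III: Geometric property (T)}, arXiv:1402.5105.

\bibitem[MS13]{MS1}
M.~Mimura and H.~Sako, \emph{Group approximation in Cayley topology and coarse geometry, Part I: Coarse embeddings of amenable groups}, arXiv:1310.4736.

\bibitem[MS18]{MS2}
M.~Mimura and H.~Sako, \emph{Group approximation in Cayley topology and coarse geometry, Part II: Fibred coarse embeddings}, arXiv:1804.10614.

\bibitem[Now07]{Nowak}
P.~W. Nowak, \emph{Coarsely embeddable metric spaces without Property A}, J. Funct. Anal. \textbf{252} (2007), 126--136.

\bibitem[Oza26]{Ozawa}
N.~Ozawa, \emph{Uniform amenability at infinity}, arXiv:2604.22412.

\bibitem[Roe03]{Roe}
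J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series 31, Amer. Math. Soc., 2003.

\bibitem[Sak14]{Sako}
H.~Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014), 207--216; arXiv:1203.5496.

\bibitem[Yu00]{Yu}
G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
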